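\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cores}{cores}

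\begin{document}

\title{Zero-cycles of small degree on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth cubic surfaces over~$\bbQ$ that have rational points, but
whose Chow group of zero-cycles is not generated by them. We also construct a
del Pezzo surface of degree two for which closed points of degree six are
needed. Hence, Colliot-Th\'el\`ene's effectivity bounds $3$ and~$6$ are optimal.
From these degrees on, rational equivalence of zero-cycles turns out to coincide
with $R$-equivalence on the Hilbert scheme of points. For cubic surfaces without
rational points, we lower Voisin's effectivity bound from $18$ to~$9$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{ttt}
Let $X$ be a del Pezzo surface of degree~$d$ over a field~$k$ of characteristic
zero. A class in the Chow group $\CH_0(X)$ is called effective if it contains an
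effective zero-cycle. As on a curve, every class of sufficiently large degree is
effective. The problem is to find out from which degree on this happens.

Suppose that $X(k)\neq\emptyset$. Developing a method of D.~Coray~\cite{Co},
J.-L.~Colliot-Th\'el\`ene~\cite{CT2} obtained the bounds
$$e(3):=3 \qquad\text{and}\qquad e(2):=6$$
for $d=3$ and $d=2$. We refer to \cite[Theorem~1.10]{Vo} for this form of his
results. In particular, the Chow group of a cubic surface with a rational point
is generated by the points of degrees one and three. This left open whether the
points of degree three are needed at all and, more generally, whether the two
bounds are optimal. For arbitrary smooth cubic surfaces,
C.~Voisin~\cite[Corollary~1.14]{Vo} established the bound~$18$.
\end{ttt}

\begin{ttt}
We show that $e(3)$ and $e(2)$ are optimal. For example, the Chow group of the
cubic surface
\begin{equation}\label{ex}
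xw^2+x^3+2x^2y-3x^2z+4xy^2-3xyz-xz^2+y^3-y^2z+z^3=0
\end{equation}
over~$\bbQ$ is not generated by the points of degree at most two
(Theorem~\ref{explicit}). Such surfaces exist over every $p$-adic field and every
number field. Over~$\bbQ$, they form a positive proportion of the cubic surfaces
through a given point (Theorem~\ref{density}). Our example of degree two is
defined over~$\bbQ(t)$ (Theorem~\ref{six}).

Both constructions start from a linear family of forms, Hermitian in the first
case and quadratic in the second. Its determinant defines the surface, and the
forms themselves provide a Brauer class. This class only detects points that
reduce to a node of the special fiber. We arrange for the nodes to form a single
Galois orbit of length~$e(d)$.

We then study the Hilbert scheme $X^{[n]}$ of $n$ points. For every $n\geq e(d)$,
its $R$-equivalence classes correspond bijectively to the classes of degree~$n$
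in $\CH_0(X)$ (Theorem~\ref{hilb}). For the surface~\eqref{ex}, the varieties
$X^{[n]}$ fall into exactly two stable birational types, those with $n\leq2$ and
those with $n\geq3$. In the last section, we prove that, on any smooth cubic
surface, every class of degree at least~$9$ is effective (Theorem~\ref{nine}).
\end{ttt}

\section{Hermitian determinants over a $p$-adic field}

\begin{ttt}
For a smooth projective variety $X$ over a field~$K$, we write $A_0(X)$ for the
degree zero part of $\CH_0(X)$. We will use the pairing
$$\Br(X)\times\CH_0(X)\longrightarrow\Br(K),\qquad
\langle\alpha,P\rangle=\cores_{K(P)/K}\alpha(P).$$
\end{ttt}

\begin{ttt}\label{setup}
Let $K$ be a finite extension of~$\bbQ_p$, with valuation ring~$\calO$,
uniformizer~$\pi$, and residue field~$\kappa$. The prime $p=2$ is allowed. Let
$K_2$ be the unramified quadratic extension and $\calO_2=\calO[\tau]$ its
valuation ring. A bar denotes conjugation in~$K_2$.

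Choose a polynomial $T^3-aT^2-bT-c\in\calO[T]$ that is irreducible
modulo~$\pi$. Its roots $\theta_1,\theta_2,\theta_3$ lie in the unramified cubic
extension~$K_3$. Define linear forms by
$$s_0=x,\quad s_1=y,\quad s_2=z,\quad s_{i+3}=as_{i+2}+bs_{i+1}+cs_i,$$
and put
$$H_0:=\begin{pmatrix}
s_0&s_1&s_2\\ s_1&s_2&s_3+\tau w\\ s_2&s_3+\overline\tau w&s_4
\end{pmatrix}.$$
Over the valuation ring of~$K_3$, there are coordinates
$\lambda_1,\lambda_2,\lambda_3$ such that $s_i=\sum_j\lambda_j\theta_j^i$. The
Vandermonde matrix $V=(\theta_j^i)$ is invertible over that ring, and
\begin{equation}\label{vander}
H_0|_{w=0}=V\diag(\lambda_1,\lambda_2,\lambda_3)V^t .
\end{equation}
\end{ttt}

\begin{defi}
Let $H=xH_x+yH_y+zH_z+wH_w$, the coefficients being Hermitian $3\times3$-matrices
over~$\calO_2$. Suppose that $H\equiv H_0\pmod\pi$ and that the cubic surface
$$X\colon\ \det H=0$$
in $\bP^3_K$ is smooth. Then we call $X$, as well as every surface isomorphic to
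it, {\em admissible}.
\end{defi}

\begin{lem}\label{rankone}
The locus in $\bP^3_\kappa$ where the reduction of $H_0$ has rank at most one
consists of a single closed point. This point is of degree three.
\end{lem}

\begin{proof}
We work over~$\overline\kappa$. Suppose that $H_0=uv^t$ at a point where
$w\neq0$. As $\tau-\overline\tau$ is a unit, the image of
$H_0-H_0^t=uv^t-vu^t$ is spanned by the second and third unit vectors. Hence,
$u$ and $v$ lie in this span, and the first row $(x,y,z)$ of $H_0$ vanishes. But
then $H_0$ has rank two, a contradiction. Thus, $w=0$, and \eqref{vander} leaves
exactly the three conjugate points $(1:\theta_j:\theta_j^2:0)$.
\end{proof}

\begin{ttt}
{\bf The Brauer class.}
Let $X\colon\det H=0$ be admissible. As $X$ is smooth, $H$ has rank two at each
of its points. So the adjugate matrix $\adj H$ has rank one there. For
$u\in\calO_2^3$, consider the quadratic form
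$$f_u:=\overline u^{\,t}(\adj H)u\in\calO[x,y,z,w].$$
The trace form of $\calO_2/\calO$ is unimodular. Therefore, the $f_u$ span the
same $\calO_2$-module as the $2\times2$-minors of~$H$. In particular, they have
no common zero on~$X$. Further, on~$X$, we have
$$f_uf_v=N_{K_2/K}\big(\overline u^{\,t}(\adj H)v\big).$$
Consequently, the quaternion algebras $(K_2/K,f_u/l^2)$, for $l$ a linear form,
all have the same class over~$K(X)$. Their domains of definition cover~$X$. Hence,
they define a class $\alpha\in\Br(X)$. Pairing with $\alpha$ gives a homomorphism
$$\mu\colon\CH_0(X)\longrightarrow\Br(K)[2]=\bbZ/2\bbZ.$$
\end{ttt}

\begin{lem}\label{formula}
Let $P\in X$ be a closed point, $L=K(P)$, and $f(P)$ the residue degree of~$L/K$.
Represent $P$ by primitive integral coordinates. Let $m(P)$ be the least
valuation of a $2\times2$-minor of $H(P)$, the valuation being normalized on~$L$.
Then
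$$\mu(P)=f(P)\,m(P)\bmod 2.$$
\end{lem}

\begin{proof}
Choose $u$ such that $f_u(P)$ has valuation $m(P)$, and $l$ such that $l(P)$ is
a unit. By the projection formula,
$\langle\alpha,P\rangle=(K_2/K,N_{L/K}f_u(P))$. As $K_2/K$ is unramified, this
class is given by the parity of the valuation of the norm. That valuation is
$f(P)m(P)$.
\end{proof}

\begin{theo}\label{local}
Let $X$ be an admissible cubic surface over~$K$.

\noindent{\rm a)} Then $X(K)\neq\emptyset$.

\noindent{\rm b)} One has $\mu(P)=0$ for every closed point $P$ of degree prime
to three.

\noindent{\rm c)} There is a closed point $P$ of degree three such that
$\mu(P)=1$.

\noindent In particular, $\CH_0(X)$ is not generated by the points of degree
prime to three.
\end{theo}

\begin{proof}
a) In $\det H_0$, the monomial $w^3$ does not occur, while the coefficient of
$xw^2$ is the unit $-\tau\overline\tau$. Thus, $(0:0:0:1)$ is a smooth point of
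the reduction. It lifts by Hensel's lemma.\smallskip

\noindent b) If $m(P)>0$ then $P$ reduces to the point described in
Lemma~\ref{rankone}. This forces $3\mid f(P)$ and, hence,
$3\mid\deg P$.\smallskip

\noindent c) We work over $K_3$ on the plane $w=0$. By~\eqref{vander},
$$V^{-1}H(V^{-1})^t=\diag(\lambda_1,\lambda_2,\lambda_3)
+\pi B(\lambda_1,\lambda_2,\lambda_3)$$
for an integral Hermitian matrix $B$ of linear forms. This transformation does
not change~$m$. Write $B(1,0,0)=(b_{ij})$ and substitute
$$\lambda_1=1,\qquad\lambda_2=\pi s,\qquad\lambda_3=\pi(1-b_{33}).$$
The determinant, divided by $\pi^2$, becomes an integral polynomial in~$s$ that
is congruent to $s+b_{22}-b_{23}\overline b_{23}$ modulo~$\pi$. By Hensel's lemma,
it has an integral root in~$K_3$. The resulting point $P$ reduces to the point of
Lemma~\ref{rankone}. So $K(P)=K_3$ and $m(P)\geq1$. The principal minor formed
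from the first and third rows is congruent to $\pi$ modulo~$\pi^2$. Hence,
$m(P)=1$ and $\mu(P)=1$.
\end{proof}

\begin{rem}
The Brauer classes of order two on cubic surfaces were described by
P.~Swinnerton-Dyer~\cite{SD} in terms of Galois invariant double-sixes. The
class $\alpha$ is of this kind. Evaluating such classes, or computing $A_0(X)$, by
means of the special fiber is a well-established technique,
cf.~\cite{Da} and~\cite{Br}.
\end{rem}

\section{Cubic surfaces over number fields}

\begin{theo}\label{explicit}
The cubic surface $X$ over~$\bbQ$ given by~\eqref{ex} is smooth. It contains
$$Q=(0:0:0:1)\qquad\text{and}\qquad P=(1:\theta:\theta^2:0),
\quad\theta^3=\theta+1.$$
The closed point $P$ is not rationally equivalent to any integral linear
combination of points of degree at most two. In particular, the classes $P-2Q$
and $P-Q$, of degrees one and two, are not effective.
\end{theo}

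\begin{proof}
{\em First step.} The matrix.\smallskip

\noindent The left hand side of~\eqref{ex} is $-\det H$ for
$$H=\begin{pmatrix}
x&y&z\\ y&z&x+y+iw\\ z&x+y-iw&3x+y+z
\end{pmatrix}.$$
Take $K=\bbQ_3$, $\tau=i$, and the polynomial $T^3-T-1$ in~\ref{setup}. Then
$H\equiv H_0\pmod3$.\medskip

\noindent{\em Second step.} Smoothness.\smallskip

\noindent Write \eqref{ex} as $xw^2+g(x,y,z)=0$. The binary form
$g(0,y,z)=y^3-y^2z+z^3$ has discriminant~$-23$. By the Jacobian criterion, it
therefore suffices to show that the plane cubic $g=0$ is smooth.

By~\eqref{vander}, its reduction modulo~$3$ is a triangle with three conjugate
vertices. A singular point would thus have at least three conjugates, and the
cubic would itself be a triangle. All rational lines meeting it transversally
would then cut out the same cubic \'etale algebra. However, $g(0,y,z)$ has one
real zero, while $g(x,0,z)=x^3-3x^2z-xz^2+z^3$ has three.\medskip

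\noindent{\em Third step.} Evaluation.\smallskip

\noindent We now know that $X_{\bbQ_3}$ is admissible. The point $P$ remains a
closed point over~$\bbQ_3$, and $f(P)=3$. Further, $H(P)=uu^t+\diag(0,0,3)$ for
$u=(1,\theta,\theta^2)^t$. This shows that $P\in X$ and $m(P)=1$. Hence,
$\mu(P)=1$. By Theorem~\ref{local}.b), $\mu$ vanishes on the base change of every
point of degree at most two.
\end{proof}

\begin{lem}\label{open}
Let $K$ be a $p$-adic field. The space of cubic forms over $K$ that vanish at
$(0:0:0:1)$ contains a non-empty, $p$-adically open set of forms defining
admissible surfaces.
\end{lem}

\begin{proof}
Over $\overline K$, every smooth cubic surface is a linear
determinant~\cite[Corollary~6.4]{Be}. So $H\mapsto\det H$ is a dominant morphism
$\mathbf A_K^{36}\to\mathbf A_K^{20}$. The matrices $H\equiv H_0\pmod\pi$ are
Zariski dense. Choose one at which this morphism is smooth and which defines a
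smooth surface. By the implicit function theorem, the set of forms defining
admissible surfaces has non-empty interior. This interior is stable
under~$\mathrm{GL}_4(K)$. It remains to move the point provided by
Theorem~\ref{local}.a) to $(0:0:0:1)$.
\end{proof}

\begin{ttt}
To pass from local to global cycles, we use the following theorem of
P.~Salberger~\cite{Sa}. Let $Y$ be a smooth projective surface over a number
field~$F$ that is a conic bundle over~$\bP^1_F$. Then every element of
$\bigoplus_wA_0(Y_{F_w})$ that is orthogonal to $\Br(Y)$ under the Brauer--Manin
pairing comes from~$A_0(Y)$.
\end{ttt}

\begin{propo}\label{transfer}
Let $X$ be a smooth cubic surface over a number field~$k$ such that
$H^1(k,\Pic X_{\overline k})=0$. Suppose that $X$ is admissible at $r$ distinct
finite places $v_1,\ldots,v_r$. Then
$$(\mu_{v_1},\ldots,\mu_{v_r})\colon\CH_0(X)\longrightarrow(\bbZ/2\bbZ)^r$$
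is surjective and vanishes on all points of degree at most two.
\end{propo}

\begin{proof}
The vanishing follows from Theorem~\ref{local}.b). Fix $v=v_i$. By
Theorem~\ref{local}.a) and~c), there is some $\zeta_v\in A_0(X_{k_v})$ such that
$\mu_v(\zeta_v)=1$. Complete it by zeroes to a family $\zeta$ of local classes.

One of the $27$ lines is defined over an extension $F/k$ of odd degree. The
planes through this line make $X_F$ a conic bundle. By assumption, $\Br(X)$
consists of constant classes, so it is orthogonal to~$\zeta$. The projection
formula shows that $\zeta_F$ is orthogonal to $\Br(X_F)$. By Salberger's theorem,
$\zeta_F$ comes from $A_0(X_F)$. Pushing forward, we find a class in $A_0(X)$ that
localizes to $[F:k]\,\zeta$. Its image is the $i$-th unit vector.
\end{proof}

\begin{theo}\label{density}
Let $r\geq1$.

\noindent{\rm a)} Over every number field, there is a smooth cubic surface $X$
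with a rational point such that
$$\CH_0(X)/\langle\text{points of degree}\leq2\rangle$$
surjects onto $(\bbZ/2\bbZ)^r$.

\noindent{\rm b)} Order the cubic forms in $\bbZ[x,y,z,w]$ that vanish at
$(0:0:0:1)$ by the largest absolute value of a coefficient. Then those defining a
surface over~$\bbQ$ with this property have positive lower density.
\end{theo}

\begin{proof}
The universal cubic surface has geometrically integral generic fiber, and
$\mathrm{GL}_4$ acts transitively on~$\bP^3$. So prescribing a point does not
change the generic Galois group of the $27$ lines, which is $W(E_6)$. For this
group, $H^1(k,\Pic X_{\overline k})$ vanishes~\cite{SD}.

At $r$ finite places, impose the open conditions of Lemma~\ref{open}. Hilbert's
irreducibility theorem is compatible with weak approximation~\cite{Ek}. Thus, a)
follows from Proposition~\ref{transfer}. For~b), observe that, after scaling, the
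local conditions are fulfilled on a whole congruence class in~$\bbZ^{19}$. The
forms with a smaller Galois group have density zero.
\end{proof}

\section{The discriminant of a net of quadrics}

\begin{ttt}\label{net}
Consider the symmetric matrix
$$M:=\begin{pmatrix}
x&0&y&z\\ 0&y&z&x\\ y&z&x&y\\ z&x&y&y+z+tx
\end{pmatrix}$$
and the double plane over $\bbQ(t)$ given by
\begin{equation}\label{dp2}
X\colon\ w^2=\det M(x,y,z).
\end{equation}
It has the rational point $(x,y,z,w)=(0,0,1,1)$.

Let $M_0$ be the value of $M$ at $t=0$. Let $\theta_1,\ldots,\theta_4$ be the
roots of $T^4-T-1$, which has Galois group~$S_4$. As in~\eqref{vander}, we have
$M_0=V\diag(\lambda_1,\ldots,\lambda_4)V^t$, where $V$ is the Vandermonde matrix
and
$$\sum\lambda_i=x,\qquad\sum\theta_i\lambda_i=0,\qquad
\sum\theta_i^2\lambda_i=y,\qquad\sum\theta_i^3\lambda_i=z.$$
The four lines $\lambda_i=0$ are in general position, as no $\theta_i$ is zero.
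The matrix $M_0$ has rank two at their six points of intersection and rank at
least three elsewhere. These six {\em nodes} form one closed point $P_0$ of
degree six. At the node where only $\lambda_i$ and $\lambda_j$ are non-zero,
$(\lambda_i:\lambda_j)=(\theta_j:-\theta_i)$. We may therefore scale it such that
\begin{equation}\label{node}
x=1,\qquad y=-\theta_i\theta_j.
\end{equation}
\end{ttt}

\begin{theo}\label{six}
The surface~\eqref{dp2} is a del Pezzo surface of degree two. Neither over
$\bbQ(t)$ nor over $\bbQ(\!(t)\!)$ is its Chow group generated by the points of
degree at most five. In particular, there are non-effective classes of each of
the degrees $1,\ldots,5$.
\end{theo}

\begin{proof}
{\em First step.} Smoothness.\smallskip

\noindent We have $\det M=\det M_0+txA$, where $A$ is the upper left
$3\times3$-minor. By the Cauchy--Binet formula,
$A=\sum_ia_i\prod_{j\neq i}\lambda_j$ with all $a_i\neq0$. Hence, $xA=0$ contains
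none of the four lines and is smooth at the nodes. By Bertini's theorem, the
generic member of the pencil can be singular only at one of the finitely many
base points. There, $\det M_0=0$ and $xA=0$ would both have to be singular. This
does not happen. So the branch quartic is smooth. In particular, $M$ has rank at
least three everywhere.\medskip

\noindent{\em Second step.} The Brauer class.\smallskip

\noindent Let $W\subset\bbQ^4$ be a three-dimensional subspace. On the open set
of $X$ where $M|_W$ is non-degenerate, the conic $M|_W=0$ defines a Brauer class.
These open sets cover~$X$. Over the function field of~$X$, the determinant of $M$
is a square. Thus, $M$ is similar to the norm form of a quaternion algebra, and
every non-degenerate ternary subform defines the conic of this algebra.
Consequently, the local classes come from one class $\beta\in\Br(X)$.

Put $K:=\bbQ(\!(t)\!)$. Pairing with $\beta$ and taking the residue at $t=0$, we
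obtain a homomorphism
$$\rho\colon\CH_0(X_K)\longrightarrow\bbQ^*/\bbQ^{*2}.$$

\noindent{\em Third step.} Points of degree at most five.\smallskip

\noindent The image in $\bP^2$ of such a point $P$ cannot reduce to~$P_0$. Hence,
in primitive coordinates, the reduction of $M(P)$ has rank at least three. For a
suitable~$W$, the form $M(P)|_W$ is unimodular. So $\beta(P)$ is unramified, and
the same is true for its corestriction. This means that $\rho(P)=1$.\medskip

\noindent{\em Fourth step.} A point of degree six.\smallskip

\noindent Consider $P_0$ as a point of $\bP^2_{\bbQ(t)}$. The matrix $M_0(P_0)$ has
rank two. By~\eqref{node}, its upper left block is
$\diag(1,-\theta_i\theta_j)$. Therefore, $M(P_0)$ is equivalent to the diagonal
form $\langle1,-\theta_i\theta_j,0,t\rangle$. In particular, $P_0$ lies on the
branch curve and lifts to a closed point $P\in X$ of degree six. We find
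$\beta(P)=(\theta_i\theta_j,-t)$. The projection formula yields
$$\rho(P)=\prod_{i<j}\theta_i\theta_j=(\theta_1\theta_2\theta_3\theta_4)^3=-1.$$
Thus, $P$ is not in the subgroup generated by the points of smaller degree.
Subtracting multiples of a rational point from~$P$ gives the last assertion.
\end{proof}

\begin{rems}
i) Non-effective classes of positive degree were known on del Pezzo surfaces
without rational points. J.~Koll\'ar and M.~Mella~\cite{KM} found a surface of
degree two that has a point of degree three but no rational point. B.~Creutz and
B.~Viray~\cite{CV} found quartic surfaces of index two without quadratic
points.\smallskip

\noindent ii) Blow up a general $K$-rational point of~\eqref{dp2}. On the
resulting del Pezzo surface of degree one, points of degree six are still needed.
The known upper bound for $d=1$ is $15$ \cite[Corollary~1.18]{Vo}. We do not
determine the optimal one.
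\end{rems}

\section{$R$-equivalence on the Hilbert schemes}

\begin{ttt}
In this section, $X$ is a del Pezzo surface of degree $d\in\{2,3\}$ over a field
$k$ of characteristic zero. The Hilbert scheme $X^{[n]}$ is smooth, projective,
and geometrically rational. Put $\calM_n:=X^{[n]}(k)/R$. Associating with a
subscheme its cycle, we get a map
$$c_n\colon\calM_n\longrightarrow\{\,\zeta\in\CH_0(X)\mid\deg\zeta=n\,\}.$$
By Theorems~\ref{explicit} and~\ref{six}, this map need not be surjective for any
$1\leq n<e(d)$, even if $X(k)\neq\emptyset$.
\end{ttt}

\begin{theo}\label{hilb}
{\rm a)} Suppose that $X(k)\neq\emptyset$. Then $c_n$ is bijective for every
$n\geq e(d)$.

\noindent{\rm b)} Suppose that $X(k)$ is Zariski dense. Then the varieties
$X^{[n]}$, for $n\geq e(d)$, are all stably birational to each other.
\end{theo}

\begin{ttt}\label{funct}
{\bf Rational maps.}
A birational morphism of smooth projective $k$-varieties induces a bijection on
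$R$-equivalence classes~\cite[Proposition~10]{CS}. By resolving indeterminacies,
every rational map $f$ between such varieties therefore induces a map $f_*$ on
these classes. One has $(g\circ f)_*=g_*f_*$, provided that $g$ is defined at the
generic point of the image of~$f$. Indeed, choose a resolution of $g$ that is an
isomorphism over its domain of definition. Then $f$ lifts to it, and we may
resolve the lift. We apply this componentwise to disconnected varieties. Smooth
quasi-projective varieties are tacitly replaced by smooth compactifications.

In particular, the union of disjoint subschemes defines an associative and
commutative addition $\calM_m\times\calM_n\to\calM_{m+n}$. Under the
Hilbert--Chow morphism, it lies over the addition of cycles. Hence, the maps $c_n$
are additive. A closed point $P$ defines an element $[P]\in\calM_{\deg P}$. For an
effective zero-cycle $\zeta=\sum n_PP$, we put
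$$\varphi(\zeta):=\sum n_P[P].$$
Then $c_n(\varphi(\zeta))$ is the class of~$\zeta$.
\end{ttt}

\begin{lem}\label{curve}
Let $C$ be a smooth, connected, projective curve and $\nu\colon C\to X$ a morphism
that is birational onto its image. Then $\varphi(\nu_*D)=\varphi(\nu_*D')$ for
any two linearly equivalent effective divisors $D,D'$ on~$C$.
\end{lem}

\begin{proof}
For a finite extension $L/k$, the set of conjugates of a point defines a rational
map from the Weil restriction $\Res_{L/k}X_L$ to $X^{[[L:k]]}$. Let
$N_L\colon X(L)\to\calM_{[L:k]}$ be the induced map. For extensions $L_i$ of total
degree~$n$, the square
$$\begin{array}{ccc}
\prod_i\Res_{L_i/k}C_{L_i}&\longrightarrow&\Sym^nC\\[1mm]
\downarrow&&\downarrow\nu_n\\[1mm]
\prod_i\Res_{L_i/k}X_{L_i}&\longrightarrow&X^{[n]}
\end{array}$$
of rational maps commutes. Both compositions are defined, since a general point
of any component gives $n$ distinct points of~$X$. Thus, if the points
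$x_i\in C(L_i)$ have the divisor $D$ as their image, then
\begin{equation}\label{norm}
\nu_{n*}(D)=\sum_iN_{L_i}(\nu(x_i)).
\end{equation}

Now let $x\in X(L)$ lie over the closed point~$P$, and put $a:=[L:k(P)]$. Choose a
smooth connected curve $\Gamma\subset X$ through~$P$. Apply \eqref{norm} to the
divisor $aP$ on~$\Gamma$, once using the single point~$x$ and once using $a$
copies of the tautological $k(P)$-point. This gives $N_L(x)=a[P]$.

Hence, \eqref{norm} says that $\nu_{n*}(D)=\varphi(\nu_*D)$ for every~$D$.
Finally, linearly equivalent divisors are $R$-equivalent in $\Sym^nC$.
\end{proof}

\begin{lem}\label{step}
Let $X'\to X$ be the blow-up of finitely many rational points, and $Q\in X(k)$ a
further point. Let $\Lambda$ be a linear system on $X'$ of dimension~$r$, all
members of which contain~$Q$. Assume that its general member is smooth,
geometrically connected, and of genus~$g\geq1$.

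Then, for $g\leq n<r$, the varieties $X^{[n]}$ and $X^{[n+1]}$ are stably
birational. Further, adding $[Q]$ is a bijection $\calM_n\to\calM_{n+1}$.
\end{lem}

\begin{proof}
Consider the family of the smooth members of~$\Lambda$. Let $I_m$ be its relative
$m$-th symmetric power and $J_m$ its relative Picard scheme in degree~$m$. Both
are smooth and geometrically integral. We have a commutative diagram
$$\begin{array}{ccccc}
X^{[n]}&\dashleftarrow&I_n&\longrightarrow&J_n\\
\downarrow&&\downarrow&&\downarrow\\
X^{[n+1]}&\dashleftarrow&I_{n+1}&\longrightarrow&J_{n+1}
\end{array}$$
in which the vertical maps add~$Q$. The one to the left is a rational map and the
one to the right is an isomorphism. All compositions are defined in the sense
of~\ref{funct}.

Let $m\in\{n,n+1\}$. Since $m\leq r$, any $m$ general points impose independent
conditions on~$\Lambda$, and so do $m$ general points of a smooth member. Hence,
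$I_m$ is birational to a projective bundle over~$X^{[m]}$. The section $Q$
provides a Poincar\'e bundle. Since $m\geq g$, this shows that $I_m$ is birational
to a projective bundle over $J_m$, too. Thus, the four horizontal maps are stable
birational equivalences and induce bijections on $R$-equivalence classes.
\end{proof}

\begin{propo}\label{stable}
Suppose that $X(k)$ is Zariski dense. Then there is a point $Q\in X(k)$ such that
the conclusions of Lemma~\ref{step} hold for every $n\geq e(d)$.
\end{propo}

\begin{proof}
Write $H:=-K_X$ and $g_m:=1+dm(m-1)/2$. The system $|mH|$ has genus $g_m$ and
dimension $g_{m+1}-1$. Fix two general rational points and blow up the first
$j\in\{0,1,2\}$ of them. Denoting the exceptional curves by~$E_i$, put
$$L_{m,j}:=mH-2(E_1+\ldots+E_j).$$
This class has genus $g_m-j$. Its members through a further point form a system of
dimension at least $g_{m+1}-2-3j$. So Lemma~\ref{step}, if applicable, covers the
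range
$$g_m-j\leq n\leq g_{m+1}-3-3j.$$
We use the following pairs.
$$\begin{array}{|c|c|c|c|}
\hline
j&m\text{ for }d=3&m\text{ for }d=2&\text{values of }n\text{ needed}\\
\hline
1&m=2&m=3&e(d)\\
0&m\geq2&m\geq3&g_m,\ldots,g_{m+1}-3\\
2&m\geq3&m\geq4&g_m-2,\ g_m-1\\
\hline
\end{array}$$
The values in the last row are in the range since $g_{m+1}-g_m=dm\geq8$.
Altogether, every $n\geq e(d)$ occurs.

All these classes are base point free and big. Indeed, for $j<d$, the blow-up
$X'$ is a del Pezzo surface, and $L_{m,j}=-2K_{X'}+(m-2)H$. For $d=j=2$, we have
$$L_{m,2}=(2H-2E_1)+(2H-2E_2)+(m-4)H,$$
and the first two summands are pull-backs of $-2K$ from del Pezzo surfaces of
degree one. Hence, the general member is smooth, and every smooth member is
geometrically connected.

For the finitely many systems with $m\leq5$, a general $Q\in X(k)$ lies on a
smooth member of each. Fix such a~$Q$. For $m\geq6$, the class $L_{m,j}$ is the
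sum of a base point free class and of~$2H$, which is very ample on~$X$. So the
members through $Q$ have no other base point, and the general one is smooth
at~$Q$. By Bertini's theorem, it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hilb}]
Assertion b) is contained in Proposition~\ref{stable}. We prove~a).\smallskip

\noindent{\em First step.} Extension of the ground field.\smallskip

\noindent Specialization from $k(\!(t)\!)$ to $k$ respects
$R$-equivalence~\cite{Ko2} and rational equivalence \cite[\S20.3]{Fu}. It commutes
with $c_n$ and is left inverse to base change. It therefore suffices to prove~a)
after replacing $k$ by~$k(\!(t)\!)$.

Now $X(k)$ is Zariski dense, and we choose $Q$ as in Proposition~\ref{stable}.
Moreover, over this field, every $R$-equivalence class on a smooth, projective,
rationally connected variety is Zariski dense. This is a theorem of
J.~Koll\'ar~\cite{Ko1}, cf.~\cite[Th\'eor\`eme~2.2]{CT2}. Hence, every element of
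$\calM_n$ is represented by a reduced subscheme and is of the
form~$\varphi(\zeta)$.\medskip

\noindent{\em Second step.} Surjectivity.\smallskip

\noindent Let $\zeta$ be a zero-cycle of degree $n\geq e(d)$. By Riemann--Roch on
a smooth ample curve through $Q$ and the support of~$\zeta$, the class $\zeta+NQ$
is effective for $N\gg0$. So it comes from~$\calM_{n+N}$. By
Proposition~\ref{stable}, every element of this set is of the form $\xi+N[Q]$ for
some $\xi\in\calM_n$. We find $c_n(\xi)=\zeta$.\medskip

\noindent{\em Third step.} Injectivity.\smallskip

\noindent Let $\zeta,\zeta'$ be rationally equivalent effective cycles of
degree~$n$. By definition, there are normalized curves $\nu_i\colon C_i\to X$ and
effective divisors $D_i\sim D_i'$ on them such that, as cycles,
$$\zeta+\sum\nu_{i*}D_i=\zeta'+\sum\nu_{i*}D_i'.$$
Put $\eta:=\sum\nu_{i*}D_i$. Lemma~\ref{curve} shows that
$\varphi(\zeta)+\varphi(\eta)=\varphi(\zeta')+\varphi(\eta)$.

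On a smooth ample curve through $Q$ and the support of~$\eta$, we have
$\eta+\eta'\sim NQ$ for some~$N$ and an effective divisor~$\eta'$. Add
$\varphi(\eta')$ and use Lemma~\ref{curve} once more. The result is
$\varphi(\zeta)+N[Q]=\varphi(\zeta')+N[Q]$. By Proposition~\ref{stable}, we may
cancel~$N[Q]$.
\end{proof}

\begin{coro}\label{types}
Let $X$ be an admissible cubic surface over a $p$-adic field, or the
surface~\eqref{ex} over~$\bbQ$. Then the varieties $X^{[n]}$, for $n\geq1$, fall
into exactly two stable birational types. These are given by $n\leq2$ and
$n\geq3$.
\end{coro}

\begin{proof}
The third point of intersection with a line makes $X^{[2]}$ birational to a
projective bundle over~$X$. A smooth cubic surface with a rational point is
unirational, so Theorem~\ref{hilb}.b) applies. It remains to distinguish $X$
from~$X^{[3]}$. It suffices to do this over a $p$-adic field.

For smooth projective varieties, the number of rational equivalence classes of
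rational points is a stable birational invariant. The group $A_0(X)$ is
finite~\cite{CT1}. By Theorem~\ref{local}, the invariant of $X$ is less than
$\#A_0(X)$. On the other hand, the universal subscheme induces a homomorphism
$\CH_0(X^{[3]})\to\CH_0(X)$, and $c_3$ is surjective. Hence, the invariant of
$X^{[3]}$ is at least $\#A_0(X)$.
\end{proof}

\begin{rems}
i) The surjectivity in Theorem~\ref{hilb}.a) is Colliot-Th\'el\`ene's theorem.
Curves with one or two prescribed double points, as well as the passage
to~$k(\!(t)\!)$, are used in his article~\cite{CT2}. D.~Krashen~\cite{Kr} related
zero-cycles to $R$-equivalence on symmetric powers in his work on homogeneous
varieties. M.~Porzio~\cite{Po} used incidence correspondences to show that the
Hilbert schemes of a geometrically rational surface have only finitely many stable
birational types.\smallskip

\noindent ii) By a theorem of V.~Alexeev and S.~Schreieder~\cite{AS}, a cubic
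surface $X$ has a rational point as soon as $X^{[4]}$ has one.
Corollary~\ref{types} shows that this is not due to a stable birational
equivalence.\smallskip

\noindent iii) Our arguments do not decide whether $c_1$ is injective for every
cubic surface.
\end{rems}

\section{Cubic surfaces without rational points}

\begin{ttt}
Let $X\subset\bP^3$ be any smooth cubic surface over a field $k$ of characteristic
zero. Write $H$ for the hyperplane class and $h:=H^2\in\CH_0(X)$. The class $h$ is
effective of degree three. Voisin~\cite[Corollary~1.14]{Vo} proved that every
class of degree at least $18$ is effective. If $X$ has a zero-cycle of degree one
then her bound is~$8$. She works with vector bundles of rank two. We will use one
of rank six.
\end{ttt}

\begin{lem}\label{general}
Let $(C,\calL)$ be a general pair consisting of a smooth curve $C\in|4H|$ and a
line bundle of degree $24$ on it. Then the following is true.

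\noindent{\rm a)} $\calL$ is globally generated and $h^0(\calL)=6$.

\noindent{\rm b)} The vector bundle
$\calK:=\ker(H^0(\calL)\otimes\calO_X\to\calL)$ satisfies $h^0(\calK(1))=6$. The
evaluation map $\calO_X^6\to\calK(1)$ is injective. Its cokernel is a line bundle
of degree three on a smooth curve $C'\in|2H|$.
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. The pairs form an irreducible
variety. As $C$ has genus $19$ and degree $12$, we have
$\chi(\calL)=\chi(\calK(1))=6$. Vanishing of higher cohomology, global generation,
and smoothness of a determinantal curve are open conditions. It therefore suffices
to construct one example in which $\calL$ and $\calK(1)$ have no higher
cohomology.

A smooth $C'\in|2H|$ is a canonical curve of genus four. Choose a line bundle
$\calL'$ of degree three on $C'$ without cohomology, and put
$\calA:=\calL'^{-1}(2)$. By Serre duality, $\calA(-1)$ has no cohomology either.
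Thus, $\calA$ is $0$-regular on~$\bP^3$. In particular, it is globally generated,
$h^0(\calA)=6$, and $h^1(\calA)=0$. The long exact cohomology sequence shows that
the kernel of $\calO_{\bP^3}^6\to\calA$ is $1$-regular. This kernel surjects onto
the vector bundle
$$\calE:=\ker(\calO_X^6\to\calA).$$
Hence, $\calE(1)$ is globally generated. Its first Chern class is~$4H$. Further,
$\calE$ has no cohomology. As $K_X=-H$, neither has $\calE^\vee(-1)$.

By the Bertini theorem for degeneracy loci, six general sections of $\calE(1)$
become dependent along a smooth curve $C\in|4H|$, with corank one. Dualizing, we
get an exact sequence
$$0\to\calE^\vee(-1)\to\calO_X^6\to\calL\to0$$
for a line bundle $\calL$ on~$C$. It follows that $H^0(\calL)=k^6$ and
$H^1(\calL)=0$. So $\deg\calL=24$ and $\calK(1)=\calE^\vee$. Finally,
$\mathcal{E}xt^1_X(\calA,\calO_X)=\calA^{-1}(2)=\calL'$. The definition of $\calE$
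therefore yields
$$0\to\calO_X^6\to\calE^\vee\to\calL'\to0.$$
Since $\calL'$ has no cohomology, this is the example required.
\end{proof}

\begin{theo}\label{nine}
On a smooth cubic surface over a field of characteristic zero, every class in
$\CH_0$ of degree at least nine is effective.
\end{theo}

\begin{proof}
{\em First step.} Reduction to the generic cycle of degree $24$.\smallskip

\noindent If the degree of the class $\zeta$ is prime to three then Voisin's bound
$8$ applies. Suppose that $\deg\zeta=3j$ for $j\geq3$. Then $Z:=\zeta+(8-j)h$ has
degree $24$. It is effective according to her bound~$18$. As
$\zeta=(Z-5h)+(j-3)h$, it suffices to show that $Z-5h$ is effective.

An effective cycle is a divisor on a smooth curve in~$X$. Thus, $Z$ comes from a
rational point of the smooth variety~$X^{[24]}$. Specialization along a regular
system of parameters at this point preserves effectivity \cite[\S20.3]{Fu}. We may
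therefore replace $k$ by the function field of $X^{[24]}$, and $Z$ by the generic
subscheme.\medskip

\noindent{\em Second step.} Passing to a curve of genus four.\smallskip

\noindent We have $\dim|4H|=30\geq24\geq19$. So the variety of pairs $(C,Z)$, with
$C\in|4H|$ smooth and $Z$ an effective divisor of degree $24$ on~$C$, is birational
to a projective bundle over~$X^{[24]}$. It dominates the variety of pairs
$(C,\calL)$. Hence, the generic $Z$ lies on a curve~$C$, defined over our ground
field, such that Lemma~\ref{general} applies to $\calL=\calO_C(Z)$.

Write the cokernel occurring there as $\calO_{C'}(D)$. In $K_0(X)$, we find
$$[\calO_{C'}(D)]+[\calL(1)]=6[\calO_X(1)]-6[\calO_X].$$
The classes of $\calO_{C'}$ and $\calO_C(1)$ are combinations of line
bundles~$\calO_X(i)$. For a closed point~$P$, one has $c_1(\calO_P)=0$ and
$c_2(\calO_P)=-P$. Taking second Chern classes thus shows that $D+Z$ is an integral
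multiple of~$h$. For reasons of degree, $D+Z=9h$. Consequently,
$$Z-5h=4h-D$$
is the class of the divisor $2H|_{C'}-D$. This divisor has degree nine on a curve
of genus four. By Riemann--Roch, its class is effective.
\end{proof}

\begin{rem}
By~\cite{AS}, the bound $3$ holds for every smooth cubic surface having a
zero-cycle of degree one. For the remaining surfaces, we do not know whether $9$
is optimal.
\end{rem}

\end{document}
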